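# A short proof of relaxation to NLS ground states with resonant neutral modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou Gang proved that localized perturbations of small ground states of the cubic Schrödinger equation in $\mathbb R^3$ relax at the rate $t^{-1/2}$, with no non-resonance condition among the neutral modes. We give a short, complete proof. It uses one quadratic correction of the profile, one quadratic change of variables, and the dispersive estimate for the scalar operator $-\Delta+V$. It also allows rougher data and gives a smaller error in the damping law.

## 1. Introduction

### The theorem

Consider
$$i\partial_t\psi=H\psi+|\psi|^2\psi,\qquad H=-\Delta+V,\qquad x\in\mathbb R^3. \tag{1}$$
Write $(f,g)=\int f\bar g$ and $\langle f,g\rangle=\operatorname{Re}(f,g)$. We use the same brackets on $\mathbb C^N$. Gradients refer to $\langle\cdot,\cdot\rangle$, and "polynomial" means polynomial in $z,\bar z$. We assume:

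**(H1)** $V$ is real, smooth and exponentially decaying. Zero is neither an eigenvalue nor a resonance of $H$.

**(H2)** The eigenvalues of $H$ are $-e_0<-e_1\le\dots\le-e_N<0$, and $2e_1<e_0$.

Let $\phi_0,\dots,\phi_N$ be real orthonormal eigenfunctions. Put
$$e(\cdot,k)=e^{ik\cdot x}-(H-|k|^2-i0)^{-1}Ve^{ik\cdot x},\qquad \hat g(k)=\int e(x,k)g(x)\,dx.$$
For $\alpha=(m,n)\in\{1,\dots,N\}^2$ and $\sigma\in S^2$, put
$$z_\alpha=z_mz_n,\quad g_\alpha=\phi_0\phi_m\phi_n,\quad k_\alpha=\sqrt{e_0-e_m-e_n},\quad \Psi_\alpha(\sigma)=\hat g_\alpha(k_\alpha\sigma).$$
With norms and products in $L^2(S^2)$, define $\Gamma(z)=\|\sum_\alpha\Psi_\alpha z_\alpha\|^2$ and
$$\Gamma^\sharp(z)=\sum_{\alpha,\beta}\min(k_\alpha,k_\beta)(\Psi_\alpha,\Psi_\beta)z_\alpha\bar z_\beta=\int_0^\infty\Big\|\sum_{k_\alpha>s}\Psi_\alpha z_\alpha\Big\|^2ds\ \ge\ \sqrt{e_0-2e_1}\;\Gamma(z).$$
The Fermi golden rule of [G] is $\Gamma(z)>0$ for $z\ne0$. We need only its consequence:

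**(H3)** $\Gamma^\sharp(z)>0$ for $z\neq0$.

For $\lambda<e_0$ near $e_0$, let $Q=Q_\lambda$ be the small ground state, so that $(H+\lambda)Q+Q^3=0$. Put $Q'=\partial_\lambda Q$ and $\delta=\langle Q,\phi_0\rangle$. The neutral modes are real functions satisfying
$$L_+\xi_n=E_n\eta_n,\quad L_-\eta_n=E_n\xi_n,\qquad L_-=H+\lambda+Q^2,\quad L_+=L_-+2Q^2. \tag{2}$$
These objects are constructed in Lemma 1. For $w\in\mathbb C^N$ set
$$\zeta(w)=\operatorname{Re}w\cdot\xi+i\operatorname{Im}w\cdot\eta,\qquad a(w)=-\frac{\|\zeta(w)\|_2^2}{2\langle Q,Q'\rangle},\qquad \Phi(\lambda,w)=Q+a(w)Q'+\zeta(w).$$

**Theorem.** *Assume (H1)–(H3). There is $\lambda_1<e_0$ such that for each $\lambda_0\in(\lambda_1,e_0)$ and $p\in(1,\frac32)$ there is $\epsilon_0>0$ with the following property. If*
$$\inf_\gamma\|\psi(0)-e^{i\gamma}Q_{\lambda_0}\|_{H^1\cap L^1}\le\epsilon_0,$$
*then there are $C^1$ functions $\lambda,\gamma,z$ on $[0,\infty)$ and a homogeneous quadratic polynomial $q$ such that*
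$$\psi(t)=e^{i\int_0^t\lambda+i\gamma(t)}\big[\Phi(\lambda(t),w(t))+R(t)\big],\qquad w=z+q(z).$$
*There is $\lambda_\infty\in(\lambda_1,e_0)$ with $\lambda(t)=\lambda_\infty+O((1+t)^{-1})$. Moreover:*

**(A)** *$|z(t)|=O((1+t)^{-1/2})$, and for a real polynomial $F=O(|z|^4)$,*
$$\frac d{dt}\big[|z|^2+F(z)\big]=-\Gamma_{\lambda_\infty}(z)+O\big((1+t)^{-1-p}\big). \tag{3}$$
*Here $\Gamma_\lambda$ is a positive definite quartic form, invariant under $z\mapsto e^{is}z$, with*
$$\Gamma_\lambda(z)=\frac{\delta^2}{4\pi^2}\Gamma^\sharp(z)+O_V(\delta^4|z|^4). \tag{4}$$

**(B)** *$R(t)$ is symplectically orthogonal to $iQ,Q',\xi_n,i\eta_n$ at $\lambda=\lambda(t)$. Equivalently, it lies in the essential spectral subspace of the linearized operator. For $\nu>3/2$,*
$$\|\langle x\rangle^{-\nu}R(t)\|_2\le C_\nu\|R(t)\|_{L^4+L^\infty}=O((1+t)^{-1}).$$

Constants in $O_V$ depend only on $V$. Those in $O$ may also depend on $\lambda_0$ and $p$. The polynomials $q$ and $F$ are determined by $\lambda_\infty$.

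### Relation to the statement in [G]

Theorem 6.1 of [G] is the case $p=7/5$, for data small in the weighted space $H^{3,\nu}\subset H^1\cap L^1$. The auxiliary polynomials of its decomposition are here $\tilde z=w$, $a_1=a(w)$ and $a_2=0$. We read its "smooth" as $C^1$. Two parts of the printed statement must be read as in its proof.

1. Its hypotheses are printed with $e_0<2e_1$ and $z_m\bar z_n$. Its proof uses $2e_1<e_0$ and $z_mz_n$, as we do.

2. Its damping term is printed as $C\Gamma$. The derivation gives $\Gamma$ with weights $\sqrt{k_\alpha k_\beta}$ [G, §11.1], and an additional term $O((e_0-\lambda)^2|z|^4)$ [G, Proposition 11.1]. Both modifications are of order $|z|^4$, so the error $t^{-12/5}$ does not absorb them. Equations (3)–(4) are the law with these terms retained. Our proof gives it with either weight, $\sqrt{k_\alpha k_\beta}$ or $\min(k_\alpha,k_\beta)$.

Under the hypothesis of [G], the ratio $\Gamma_{\lambda_\infty}/\Gamma$ lies between two positive constants, and the printed formula holds with $C$ equal to this ratio. For $N=1$ the ratio is constant. For $N\ge2$ I do not claim that it is constant, and the proof in [G] does not give this either.

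### Previous results

The damping mechanism is due to Sigal [S], Buslaev–Perelman [BP] and Soffer–Weinstein [SW]. For (1), relaxation with rates was proved by Tsai–Yau [TY] for one neutral mode, Tsai [T] for non-resonant modes, Gang–Weinstein [GW] for degenerate modes, and Gang [G] under (H2) alone. The proof in [G] takes its analytic estimates from [GW]. I know of no other proof of that theorem.

In the energy space, Cuccagna [Cu] and Bambusi [B] proved asymptotic stability for much more general spectra by Hamiltonian normal forms. Cuccagna–Maeda [CM1, CM2] greatly simplified that theory using refined profiles. These results give neither pointwise decay rates nor (3).

### What is new

The main contribution is the simpler proof.

| | [G], with [GW] | This paper |
|---|---|---|
| Dispersive input | Non-self-adjoint linearized flow, also acting on singular resolvents | $e^{-itH}$ only |
| Normal form | Quadratic and cubic, for $\lambda$, $\gamma$ and $z$ | The explicit $a(w)$ and one homological equation |
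| Cancellations among discrete modes | Computed coefficient by coefficient | Mass conservation and identity (11) |
| Bootstrap for the radiation | Five norms, including $H^3$ | Two Lebesgue norms |

The data class $H^1\cap L^1$ and the error exponents beyond $12/5$ are by-products.

Several ingredients are borrowed. Comparison with the flow of $H$ is familiar for small solitons [GNT], and the $L^4$ norm is used in [TY]. Fixing the mass and exploiting the Hamiltonian structure follow the spirit of [Cu, B]. Corrected profiles appear in [GW, CM1]. The comparison of different frequencies at the end of Lemma 3 is from [G].

## 2. Linear preliminaries

Let $P$ be the projection onto the continuous subspace of $H$. Set
$$\Sigma=H^2\cap L^1,\qquad X=L^1\cap L^{4/3},\qquad X'=L^\infty+L^4.$$
Hölder's inequality gives
$$\big\||g|\,|u|^j\big\|_X\le C\|g\|_\Sigma\|u\|_{X'}^j,\qquad j=1,2,3. \tag{5}$$
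The symbols $O_X$, $O_{X'}$ and $O_\Sigma$ indicate the norm in which an error is measured.

Besides exponential decay of eigenfunctions and analytic perturbation theory [K], we quote three standard facts.

**(T1)** For $H^1$ data, (1) has a unique solution in $C(\mathbb R;H^1)\cap C^1(\mathbb R;H^{-1})$, and $\|\psi\|_2$ is conserved [Ca].

**(T2)** Under (H1), $\|e^{-i\tau H}P\|_{L^1\to L^\infty}=O_V(|\tau|^{-3/2})$ [GS, Theorem 2]. Interpolating with $L^2$, for $\tau>0$,
$$\|e^{-i\tau H}P\|_{L^{4/3}\to L^4}=O_V(\tau^{-3/4}),\qquad \|e^{-i\tau H}P\|_{X\to X'}=O_V(\mu(\tau)).$$
Here $\mu(\tau)=\min(\tau^{-3/4},\tau^{-3/2})$ is integrable.

**(T3)** The operator $\langle x\rangle^{-2}(H-\omega-i0)^{-1}\langle x\rangle^{-2}$ on $L^2$ is $C^1$ in $\omega>0$ [GS, §3.1]. Hence $\hat g_\alpha$ is $C^1$ away from $0$, and so is
$$c_{\alpha\beta}(\omega):=\int_0^\infty e^{i\tau\omega}(e^{-i\tau H}Pg_\alpha,g_\beta)\,d\tau=-i\big((H-\omega-i0)^{-1}Pg_\alpha,g_\beta\big),\quad\omega>0.$$
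Since $H$ and $g_\alpha$ are real, $c_{\alpha\beta}=c_{\beta\alpha}$. The eigenfunction expansion [RS, §XI.6] gives
$$\operatorname{Re}c_{\alpha\beta}(k^2)=\frac{k}{16\pi^2}\int_{S^2}\hat g_\alpha(k\sigma)\overline{\hat g_\beta(k\sigma)}\,d\sigma,\qquad k>0. \tag{6}$$

From now on $\lambda\in(\lambda_1,e_0)$, with $e_0-\lambda_1$ small depending only on $V$. The next lemma is standard, and we prove it for completeness.

**Lemma 1.** *There are a ground state $Q\in\Sigma$ and solutions $\xi_n,\eta_n\in\Sigma$, $E_n\in\mathbb R$ of (2), all analytic in $\lambda$, with*
$$e_0-\lambda=\|\phi_0\|_4^4\,\delta^2+O_V(\delta^4),\qquad E_n=e_0-e_n+O_V(\delta^2),\qquad\langle Q,Q'\rangle\ne0.$$
*Put $\eta_0=Q/\delta$ and $\xi_0=\delta Q'/\langle Q,Q'\rangle$. For a suitable choice of the $\phi_n$, and $0\le m,n\le N$,*
$$\langle\xi_m,\eta_n\rangle=\delta_{mn},\qquad \|\xi_n-\phi_n\|_\Sigma+\|\eta_n-\phi_n\|_\Sigma=O_V(\delta^2).$$

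Changing the $\phi_n$ within eigenspaces only rotates $z$, so it does not affect (H3).

*Proof.* The implicit function theorem in $H^2$ solves
$$(H+\lambda)u+su^3=0,\qquad\langle u,\phi_0\rangle=1$$
analytically in $s$ near $0$, with $u=\phi_0+O_V(s)$ and $\lambda=e_0-s\|\phi_0\|_4^4+O_V(s^2)$. Take $Q=\sqrt s\,u$. Then $s=\delta^2$, and $Q'$ is a nonzero multiple of $u+2s\partial_su$.

The real operator $(\xi,\eta)\mapsto(L_-\eta,L_+\xi)$ is analytic in $s$. It is symmetric for the form $\frac12(\langle\xi,\tilde\eta\rangle+\langle\eta,\tilde\xi\rangle)$. At $s=0$ it is self-adjoint, and the isolated eigenvalues $e_0-e_n$, $n\ge1$, have eigenvectors $(\phi_n,\phi_n)$. Their total spectral subspace continues analytically in $s$, and the form stays positive on it.

By Gram–Schmidt, the operator on this subspace is a real symmetric analytic matrix. By Rellich's theorem [K, §II.6], such a matrix has an analytic orthonormal eigenbasis. Call it $(\xi_n,\eta_n)$.

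The vector $(\xi_m,-\eta_m)$ has eigenvalue $-E_m$, so it too is orthogonal to $(\xi_n,\eta_n)$ for the form. This gives $\langle\xi_m,\eta_n\rangle=\delta_{mn}$ for $m,n\ge1$. The remaining relations follow from (2), $L_-Q=0$ and $L_+Q'=-Q$.

Finally, the equations show that $(-\Delta+\lambda)u$ and $(-\Delta+\lambda\mp E_n)(\xi_n\pm\eta_n)$ are analytic in $s$ with values in $L^1\cap L^2$. Since $0<E_n<\lambda$, inverting gives analyticity in $\Sigma$. ∎

Let $S(u)=\frac12\langle(H+\lambda)u,u\rangle+\frac14\|u\|_4^4$. Then $\nabla S(Q)=0$, and the Hessian at $Q$ is
$$A=H+\lambda+W,\qquad Wu=Q^2(2u+\bar u).$$
The linearized operator is $-iA$. With $E=\operatorname{diag}(E_n)$, we have
$$-iA\zeta(w)=\zeta(-iEw),\qquad -iAQ'=iQ,\qquad A(iQ)=0.$$
So $iA$ preserves $\mathcal D=\operatorname{span}_{\mathbb R}\{iQ,Q',\xi_n,i\eta_n\}$. In particular $H\mathcal D\subset\Sigma$. Define
$$\Pi u=u-\sum_{n=0}^N\big(\langle u,\eta_n\rangle\xi_n+\langle u,i\xi_n\rangle i\eta_n\big).$$
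This is the projection along $\mathcal D$ onto its symplectic complement $\{u:\langle iu,d\rangle=0\text{ for all }d\in\mathcal D\}$. It commutes with $iA$, because $A$ is symmetric. By Lemma 1 and (5),
$$\|\Pi-P\|_{X'\to\Sigma}+\|W\|_{X'\to X}=O_V(\delta^2). \tag{7}$$

For $v\in\mathbb C^N$, let $\partial_v$ be the derivative in $w$ in the direction $v$. Then $\partial_v\Phi\in\mathcal D$. Lemma 1 and the choice of $a$ give
$$\langle i\partial_v\Phi,\partial_{v'}\Phi\rangle=\langle iv,v'\rangle,\qquad\langle iQ',\partial_v\Phi\rangle=0,\qquad\|\Phi\|_2^2=\|Q\|_2^2+O(|w|^3). \tag{8}$$
Define $G$, and real homogeneous polynomials $K_3,K_4$ of degrees 3 and 4, by
$$G(w)=Q\big(\zeta(w)^2+2|\zeta(w)|^2\big),\qquad S(\Phi)=S(Q)+\tfrac12\langle Ew,w\rangle+K_3+K_4+O(|w|^5).$$
We will never need the coefficients of $K_3$ and $K_4$.

## 3. The damping form

In this section $\lambda$ is fixed. We first construct the radiation forced by a linear oscillation of the neutral modes.

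**Lemma 2.** *There is a unique homogeneous quadratic polynomial $Y:\mathbb C^N\to X'$ with*
$$Y(z)=(\Pi-P)Y(z)+\int_0^\infty e^{-i\tau(H+\lambda)}P\,B(e^{i\tau E}z)\,d\tau,\qquad B:=-iWY-\Pi(iG). \tag{9}$$
*Put $G_0(z)=\delta\phi_0(u^2+2|u|^2)$, where $u=\sum_{n\ge1}z_n\phi_n$. Then, in $X'$,*
$$Y(z)=-i\int_0^\infty e^{-i\tau(H+\lambda)}P\,G_0(e^{i\tau E}z)\,d\tau+O_V(\delta^3|z|^2)=O_V(\delta|z|^2).$$

*Proof.* Use the norm $\sup_{|z|=1}\|Y(z)\|_{X'}$. By (T2) and (7), the part of the right side of (9) that is linear in $Y$ has norm $O_V(\delta^2)$. Sum the Neumann series, and use $G=G_0+O_V(\delta^3|z|^2)$ in $\Sigma$. ∎

For functions on $\mathbb C^N$, define
$$Df(z)=\tfrac d{ds}f(e^{is}z)\big|_{s=0},\qquad D_Ef(z)=\tfrac d{ds}f(e^{isE}z)\big|_{s=0}.$$
For real $f,g$, put $\{f,g\}=\langle\nabla f,i\nabla g\rangle$. The operators $D$ and $D_E$ commute. Both obey the Leibniz rule for the bracket, since unitary maps preserve it.

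Call a monomial *balanced* if it has the same degree in $z$ as in $\bar z$. Each monomial is an eigenvector of $D_E$. By (H2),
$$E_j+E_m-E_n\ge e_0-2e_1-O_V(\delta^2)>0.$$
Hence $D_E$ is boundedly invertible on the span of the unbalanced monomials of degrees 3 and 4. In particular, there is a unique real cubic form $\chi$ with
$$D_E\chi=K_3.$$

**Lemma 3.** *There are real quartic forms $F_1$ and $\Gamma_\lambda$, with coefficients locally bounded in $\lambda$, such that $\Gamma_\lambda$ is balanced, satisfies (4), and*
$$2\big(DK_4-\{D\chi,K_3\}+\langle DG,Y\rangle\big)=D_EF_1-\Gamma_\lambda. \tag{10}$$

*Proof.* Unbalanced terms can be absorbed in $D_EF_1$. This applies to $Df$ for every quartic form $f$, and so to $DK_4$. The Leibniz rule and the antisymmetry of the bracket give
$$2\{D\chi,D_E\chi\}=D_E\{D\chi,\chi\}-D\{D_E\chi,\chi\}. \tag{11}$$
Thus $\{D\chi,K_3\}$ can be absorbed too, whatever resonances are present.

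It remains to find the balanced part of $2\langle DG,Y\rangle$. We have $DG_0=2i\delta\sum z_\beta g_\beta$. In Lemma 2, the term $|u|^2$ of $G_0$ therefore contributes only unbalanced monomials. So the balanced part is
$$-4\delta^2\operatorname{Re}\sum_{\alpha,\beta}c_{\alpha\beta}(\omega_\alpha)z_\alpha\bar z_\beta+O_V(\delta^4|z|^4),\qquad\omega_{(m,n)}=E_m+E_n-\lambda.$$
Since $\omega_\alpha=k_\alpha^2+O_V(\delta^2)$, (T3) lets us replace $\omega_\alpha$ by $k_\alpha^2$. Taking the real part replaces the coefficient matrix by its Hermitian part, which we write as
$$\tfrac12\Big(c_{\alpha\beta}(k_\alpha^2)+\overline{c_{\alpha\beta}(k_\beta^2)}\Big)=\frac{\min(k_\alpha,k_\beta)}{16\pi^2}(\Psi_\alpha,\Psi_\beta)+i(k_\alpha^2-k_\beta^2)f_{\alpha\beta}.$$
If $k_\alpha=k_\beta$, this holds with $f_{\alpha\beta}=0$, by (6). Otherwise it defines $f_{\alpha\beta}$. No small divisor arises, since by (T3) $f_{\alpha\beta}$ is a difference quotient of a Lipschitz function.

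The matrix $(f_{\alpha\beta})$ is Hermitian, so $f=\sum f_{\alpha\beta}z_\alpha\bar z_\beta$ is real. Since $D_E(z_\alpha\bar z_\beta)=i(\omega_\alpha-\omega_\beta)z_\alpha\bar z_\beta$, the balanced part equals
$$-4\delta^2D_Ef-\frac{\delta^2}{4\pi^2}\Gamma^\sharp+O_V(\delta^4|z|^4).$$
Absorb the first term in $D_EF_1$ and call the rest $-\Gamma_\lambda$. ∎

By (H3) and (4), $\Gamma_\lambda$ is positive definite.

The same computation works with the weight $\sqrt{k_\alpha k_\beta}$, which agrees with the minimum when $k_\alpha=k_\beta$. This changes $\Gamma_\lambda$ by $D_E$ of a quartic form. By (21) below, (3) then holds for the changed form with a different $F$. We use the minimum because it makes positivity evident.

## 4. Proof of the theorem

Fix a compact interval $I\subset(\lambda_1,e_0)$ with $\lambda_0$ in its interior. Fix $\kappa\in(0,1]$ with $\Gamma_\lambda(z)\ge4\kappa|z|^4$ for $\lambda\in I$. Let $\epsilon$ be small, and put
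$$\epsilon_0=\epsilon^3,\qquad\rho(t)=(\epsilon^{-2}+\kappa t)^{-1/2},\qquad\ell(t)=\frac1{2\kappa\rho(t)^2}.$$
Constants in $O$ will not depend on $\epsilon$ or on time. We have
$$\epsilon(1+t)^{-1/2}\le\rho\le\epsilon,\qquad\int_0^t\rho^2=O(|\log\rho(t)|),\qquad\int_0^\infty\rho^3=\frac{2\epsilon}\kappa,\qquad\int_t^\infty\rho^4=\frac{\rho(t)^2}\kappa.$$
Also $\rho(s)\le\sqrt2\rho(t)$ whenever $s\ge0$ and $t-s\le\ell(t)$. Splitting the integrals at $t-s=\ell(t)$ gives
$$\int_0^t(t-s)^{-3/4}\rho(s)^2ds=O(\rho^{3/2}|\log\rho|),\qquad\int_0^t\mu(t-s)\rho(s)^{2p}ds\le25\rho^{2p}, \tag{12}$$
where $\rho=\rho(t)$. For the far part of the second integral, use $\rho(s)^{2p}\le\rho(t)^{2p-3}\rho(s)^3$.

### Step 1. Decomposition

Write
$$\psi=e^{i\theta}\big(\Phi(\lambda,w)+R\big),\qquad\Pi R=R,\qquad\gamma=\theta-\int_0^t\lambda.$$
The condition $\Pi R=R$ consists of $2N+2$ real equations for $(\theta,\lambda,w)$. They depend smoothly on $\psi$ in the dual space $\Sigma^*$, which contains $X'$ and $H^{-1}$. At $\psi=e^{i\theta}Q_{\lambda_0}$ their Jacobian is invertible, because $iQ,Q',\xi_n,i\eta_n$ $(n\ge1)$ form a basis of $\mathcal D$.

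By the implicit function theorem and (T1), the parameters exist and are $C^1$ in time as long as $\psi$ stays close in $X'$ to the circle $\{e^{i\theta}Q_{\lambda_0}\}$. Initially,
$$|\lambda(0)-\lambda_0|+|w(0)|+\|R(0)\|_{H^1\cap L^1}=O(\epsilon^3).$$

Suppose that on $[0,T]$
$$|\lambda-\lambda_0|\le\epsilon,\qquad|w|\le\rho,\qquad\|R\|_{X'}\le\rho^2,\qquad\|R\|_4\le\rho^p. \tag{13}$$
We show that, for small $\epsilon$, all four inequalities are then strict. By continuity they hold for all time.

### Step 2. Equations of motion

Equation (1) becomes
$$\dot\Phi+\dot R=-i\nabla S(\Phi+R)-i\dot\gamma(\Phi+R). \tag{14}$$
Write $\zeta=\zeta(w)$. Expanding the cubic term and using (5),
$$\begin{aligned}\nabla S(\Phi+R)&=\nabla S(\Phi)+AR+2Q(\zeta R+\bar\zeta R+\zeta\bar R)+|R|^2R+O_X(\rho^4),\\ \nabla S(\Phi)&=A(\Phi-Q)+G(w)+O_X(\rho^3).\end{aligned} \tag{15}$$
By (5), the pairing of $|R|^2R$ with a fixed element of $\Sigma$ is $O(\rho^6)$. Differentiating $\Pi R=R$ gives $(1-\Pi)\dot R=\dot\lambda(\partial_\lambda\Pi)R$.

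*Rough bounds.* Let $b=|\dot\lambda|+|\dot\gamma|+|\dot w+iEw|$. Applying $1-\Pi$ to (14) gives
$$\dot\lambda Q'+\dot\gamma\,iQ+\zeta(\dot w+iEw)=O_\Sigma(\rho^2+\rho b).$$
The norm of the left side is comparable to $b$. Hence
$$|\dot\lambda|+|\dot\gamma|+|\dot w+iEw|=O(\rho^2). \tag{16}$$

*The radiation.* Apply $\Pi$ to (14). It annihilates $Q'$, $iQ$, $\partial_v\Phi$ and $iA(\Phi-Q)$. By (16), the terms $\Pi\dot\Phi$, $\dot\gamma\Pi(i\Phi)$, $(1-\Pi)\dot R$ and $\dot\gamma(1-\Pi)(iR)$ are all $O_\Sigma(\rho^3)$. Therefore
$$\dot R=-i(H+\dot\theta+|R|^2)R-iWR-\Pi(iG(w))+O_X(\rho^3). \tag{17}$$

*The frequency.* Pair (17) with $R$. The first term on the right drops out, so $\frac d{dt}\|R\|_2^2=O(\rho^4)$. Since $\langle Q,R\rangle=0$, conservation of mass reads
$$\|Q\|_2^2+\|R\|_2^2+h=\text{const},\qquad h=\big(\|\Phi\|_2^2-\|Q\|_2^2\big)+2\langle\Phi-Q,R\rangle.$$
Both $h$ and $\dot h$ are $O(\rho^3)$. For the first term of $h$, this follows from (8) and (16). For the second, use (16), (17) and $H\mathcal D\subset\Sigma$. As $\partial_\lambda\|Q\|_2^2\ne0$, we obtain
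$$\dot\lambda=O(\rho^3),\qquad\lambda(t)-\lambda(s)=O(\rho(s)^2)\quad(s\le t\le T). \tag{18}$$
In particular $|\lambda-\lambda_0|=O(\epsilon^2)$, which improves the first bound in (13).

*The neutral modes.* Multiply (14) by $i$ and pair it with $d=\partial_v\Phi=\zeta(v)+O_\Sigma(\rho)$, where $|v|=1$. By (8), (16) and (18),
$$\langle i\dot\Phi,d\rangle=\langle i\dot w,v\rangle+O(\rho^4),\qquad \dot\gamma\langle\Phi+R,d\rangle=\dot\gamma\big(\tfrac12\partial_v\|\Phi\|_2^2+\langle R,d\rangle\big)=O(\rho^4).$$
Since $d\in\mathcal D$, we have $\langle AR,d\rangle=0$ and $\langle i\dot R,d\rangle=\langle i(1-\Pi)\dot R,d\rangle=O(\rho^5)$. Finally, $\langle\nabla S(\Phi),d\rangle=\partial_vS(\Phi)$, and
$$\big\langle2Q(\zeta R+\bar\zeta R+\zeta\bar R),\zeta(v)\big\rangle=\langle\partial_vG,R\rangle.$$
So (15) yields an equation in Hamiltonian form:
$$i\dot w=E(\lambda(t))w+\nabla_w\big[K_3+K_4+\langle G(w),R\rangle\big]+O(\rho^4). \tag{19}$$

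### Step 3. One change of variables

Put $\lambda_*=\lambda(T)$. By (16) and (18),
$$\lambda(t)-\lambda_*=O(\rho^2),\qquad\dot\theta-\lambda_*=O(\rho^2). \tag{20}$$
From now on $\delta,E,W,\Pi,G,K_j,\chi,Y,B,F_1$ are evaluated at $\lambda_*$. This changes (17) and (19) only by $O(\rho^4)$, provided that we keep the term $E(\lambda(t))w$ in (19).

Define $z$ near $0$ by
$$w=z+q(z),\qquad q=i\nabla\chi.$$
The inverse map is smooth, with $z=w-i\nabla\chi(w)+O(|w|^3)$. Taking the gradient of $D_E\chi=K_3$ gives $\nabla K_3=D_E\nabla\chi-iE\nabla\chi$. Hence (19) implies
$$\dot z=-iEw-i\nabla K_3+iD_E\nabla\chi+O(\rho^3)=-iEz+O(\rho^3). \tag{21}$$

Equation (19) also gives
$$\begin{aligned}\tfrac d{dt}|w|^2&=2\big(DK_3+DK_4+\langle DG,R\rangle\big)+O(\rho^5),\\ \tfrac d{dt}D\chi(w)&=-DK_3-\{D\chi,K_3\}+O(\rho^5).\end{aligned}$$
Add twice the second line to the first. The cubic terms cancel. In the remaining terms we may replace $w$ by $z$, so
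$$\tfrac d{dt}\big[|w|^2+2D\chi(w)\big]=2\big(DK_4-\{D\chi,K_3\}+\langle DG,R\rangle\big)(z)+O(\rho^5). \tag{22}$$

### Step 4. The radiation follows $Y(z)$

Mass conservation gives $\|R\|_2=O(1)$. Therefore
$$\big\||R|^2R\big\|_X\le\|R\|_2\|R\|_4^2+\|R\|_4^3=O(\rho^{2p}).$$
Let $U(t,s)=e^{-i(\theta(t)-\theta(s))}e^{-i(t-s)H}P$. The scalar phase does not affect (T2). By (20), $R=PR+(\Pi-P)R+O_\Sigma(\rho^4)$. Duhamel's formula for (17) now gives
$$R(t)=(\Pi-P)R(t)+U(t,0)R(0)+\int_0^tU(t,s)\mathcal N(s)\,ds+O_\Sigma(\rho^4), \tag{23}$$
where
$$\mathcal N=-iWR-\Pi(iG(z))+O_X(\rho^{2p})=O_X(\rho^2).$$
By (T2) for $t\ge1$, and by Sobolev embedding for $t\le1$,
$$\|U(t,0)R(0)\|_4=O(\rho^{3/2}),\qquad\|U(t,0)R(0)\|_{X'}=O(\rho^3).$$
With (7) and (12), this yields $\|R\|_4=O(\rho^{3/2}|\log\rho|)$. Since $p<3/2$, this improves the fourth bound in (13).

Now put $\tilde R=R-Y(z)$, so that $\mathcal N=B(z)-iW\tilde R+O_X(\rho^{2p})$. Subtract (9) from (23) and use (12):
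$$\tilde R(t)=(\Pi-P)\tilde R(t)-i\int_0^tU(t,s)W\tilde R(s)\,ds+\int_0^\infty e^{-i\tau(H+\lambda_*)}PJ(\tau)\,d\tau+O_{X'}(\rho^{2p}), \tag{24}$$
where
$$J(\tau)=\mathbf 1_{\tau\le t}\,e^{i(\lambda_*\tau-\theta(t)+\theta(t-\tau))}B(z(t-\tau))-B(e^{i\tau E}z(t)).$$
We estimate $J$ in three ranges, writing $\rho=\rho(t)$ and $\ell=\ell(t)$.

- **$\tau\le\min(t,\ell)$.** By (20), the phase in $J$ is $O(\tau\rho^2)$. By (21), $z(t-\tau)=e^{i\tau E}z(t)+O(\tau\rho^3)$. As $B$ is quadratic, $J=O_X(\tau\rho^4)$.

- **$t<\tau\le\ell$.** Here $\epsilon=\rho(0)\le\sqrt2\rho$. By (21), $|z(t)|\le|z(0)|+O(t\rho^3)=O((1+\tau)\rho^3)$. Since also $z(t)=O(\rho)$, we get $J=O_X((1+\tau)\rho^4)$.

- **$\tau>\ell$.** Bounding each term separately gives $J=O_X(\mathbf 1_{\tau\le t}\,\rho(t-\tau)^2+\rho^2)$.

It follows that
$$\int_0^\infty\mu(\tau)\|J(\tau)\|_X\,d\tau=O\big(\rho^4\ell^{1/2}+\ell^{-3/2}|\log\rho|+\rho^2\ell^{-1/2}\big)=O(\rho^3|\log\rho|)=O(\rho^{2p}).$$
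Let $M=\sup_{[0,T]}\rho^{-2p}\|\tilde R\|_{X'}$, which is finite. By (24), (7) and (12),
$$M\le O_V(\delta^2)M+O(1).$$
Since $\delta$ is small, $M=O(1)$. That is,
$$R=Y(z)+O_{X'}(\rho^{2p}). \tag{25}$$
By Lemma 2, $\|R\|_{X'}\le O_V(\delta)\rho^2+O(\rho^{2p})$. Since $p>1$, this improves the third bound in (13).

### Step 5. Damping

With $w=z+i\nabla\chi(z)$, define the real polynomial $F$ by
$$y:=|z|^2+F(z)=|w|^2+2D\chi(w)+F_1(z).$$
Its cubic part is $2\langle z,i\nabla\chi\rangle+2\langle\nabla\chi,iz\rangle=0$, so $F=O(|z|^4)$. By (21), $\frac d{dt}F_1(z)=-D_EF_1+O(\rho^6)$. Insert (25) in (22) and apply (10):
$$\dot y=-\Gamma_{\lambda_*}(z)+O(\rho^{2+2p}). \tag{26}$$

Initially $y=O(\epsilon^6)<\rho^2/2$. At a first time when $y=\rho^2/2$, we would have
$$\dot y\ge\tfrac12\tfrac d{dt}\rho^2=-\tfrac\kappa2\rho^4.$$
But (26) and $\Gamma_{\lambda_*}\ge4\kappa|z|^4$ give $\dot y\le-\kappa\rho^4+O(\rho^{2+2p})$ at that time. This is a contradiction for small $\epsilon$. Hence $|w|^2=y+O(\rho^3)<\rho^2$, which improves the remaining bound in (13).

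So (13) holds for all $t\ge0$. By (18), $\lambda(t)$ has a limit $\lambda_\infty\in I$, and $\lambda(t)-\lambda_\infty=O(\rho^2)$. Steps 3–5 used the choice of $\lambda_*\in I$ only through (20). They therefore apply on every interval $[0,T]$ with $\lambda_*=\lambda_\infty$. Since $\rho(t)\le(\kappa(1+t))^{-1/2}$, (13) and (26) give all the estimates in the theorem.

It remains to justify the word "equivalently" in (B). We must check that $-iA$, restricted to the range of $\Pi$, has no eigenvalue outside its essential spectrum. An eigenvector of the complexified operator would lie in $\Sigma$, as at the end of the proof of Lemma 1.

Let $u$ solve $\dot u=-iAu$ with $u(0)=\Pi u(0)\in\Sigma$. Then $u$ satisfies (23) with $\theta=\lambda t$, $\mathcal N=-iWu$ and no error term. By (7) and (12), $\|u(t)\|_{X'}\to0$ as $t\to+\infty$. Complex conjugation gives the same as $t\to-\infty$. An eigenvector evolves by an exponential factor, and so cannot decay in both time directions. This completes the proof. ∎
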